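\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[left=3cm,right=3cm,top=4cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Dirichlet point interactions without scattering theory]
{The spectrum of a Dirichlet point interaction on an unbounded domain:\\
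a short proof without scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J10, 81Q10; Secondary 35P05, 47B25}
\keywords{Point interactions; Weyl function; absolute continuity; logarithmic convexity; threshold states}

\begin{abstract}
Noja and Raso Stoia recently determined the spectrum of the Dirichlet
Laplacian with one point interaction on exterior and special Lipschitz domains
in dimensions two and three. We give a short proof of their theorems on the
negative spectrum, the critical coupling, the positive spectrum and the
threshold states. The main simplification concerns the positive spectrum.
The scattering theory used in the original proof is replaced by a differential
inequality for the logarithm of the spherical mean square of a solution. It
yields a single estimate, from which both absolute continuity and a positive
lower bound for the imaginary part of the Weyl function follow at once. The
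estimate needs no boundary regularity and no asymptotic cone.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A point interaction models a force whose range is negligible compared with the
wavelength. In dimensions two and three it is defined by allowing functions to
have the singularity of the fundamental solution at a point, and by tying the
strength of that singularity to the finite part. In the whole space the model
can be solved explicitly \cite{AGHH}.

In a domain, the spectrum also depends on the geometry. Bounded domains were
considered in \cite{BFM,EM}. For unbounded domains a general theory was given
by Noja and Raso Stoia \cite{NR}. Their sequel \cite{NR2} concerns the discrete
spectrum under Robin conditions.

Our aim is a simpler proof of the main theorems of \cite{NR}. Let $A$ be the
Dirichlet Laplacian on $\Omega\subset\R^d$, $d\in\{2,3\}$. Let $A_\alpha$ be
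the point interaction with centre $y\in\Omega$ and coupling $\alpha$, and let
$M$ be its Weyl function. The theorems in question are those of the first four
groups of results listed in the introduction of \cite{NR}. We prove them all,
under the same or weaker hypotheses.

\begin{enumerate}
\item The limit $\alpha_c=M(0-)$ is finite. There is negative spectrum exactly
when $\alpha<\alpha_c$, and it then consists of one simple eigenvalue
(Theorem~\ref{thm:negative}; \cite[Theorems 3.3 and 3.4]{NR}).

\item The Weyl function, the critical coupling and the eigenvalue are monotone
in $\Omega$. Near a $C^{1,1}$ boundary, $\alpha_c$ has the same leading
behaviour as in a half-space (Theorems~\ref{thm:negative}
and~\ref{thm:boundary}; \cite[Theorems 3.7 and 4.9, Corollary 4.10]{NR}).

\item On exterior domains and on illuminated special Lipschitz domains, the
positive spectrum is purely absolutely continuous. Moreover $\Im M$ stays away
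from zero near the positive axis, so a limiting absorption principle passes
from $A$ to $A_\alpha$ (Theorem~\ref{thm:ac} and Corollary~\ref{cor:lap};
\cite[Theorems 3.9 and 3.14, Corollary 3.13]{NR}).

\item At $\alpha=\alpha_c$, zero is a resonance for exterior domains and an
eigenvalue for subdomains of a three-dimensional half-space. For a planar
wedge the answer depends on the opening (Theorem~\ref{thm:threshold};
\cite[Theorems 4.13--4.16 and 4.18]{NR}).
\end{enumerate}
The fifth group consists of low-energy expansions in explicit models and is
not revisited here.

The deepest item is (3). Its proof in \cite{NR} imports the limiting absorption
principle for $A$, far-field expansions, a flux identity and Rellich's
uniqueness theorem. These come from obstacle scattering in one case and from
scattering by infinite obstacles \cite{Con,Yaf} in the other. We use none of
them. Suppose that the resolvent estimate we need fails. Then a limit of
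solutions has a spherical mean square $N(r)$ which is integrable and satisfies
\[
(\log N)''\ge \sqrt\la/r
\]
wherever it is positive. These two properties force $N=0$. The same argument
serves for both classes of domains and for every $\alpha$.

The ingredients have a history. Arguing by contradiction through a uniqueness
theorem goes back to Eidus \cite{Eid}, and the uniqueness theorem itself to
Rellich \cite{Rel}. Spherical energies appear in \cite{Kato}, and we weight
them as in \cite{CV,Dat}; see also \cite{RT}. Logarithmic convexity is a
classical tool for lower bounds \cite{AN}. A one-sided deformation of the
solution replaces boundary terms in \cite{ROS}. For the operator $A$, the
closest work is that of Ito and Skibsted \cite{IS}, which follows
\cite{Con,Ilin} and uses one-sided radial translations. They prove Rellich's
theorem and the limiting absorption principle by weighted commutator estimates,
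in a setting that includes our geometric condition. We therefore claim no new
result about $A$. Our contribution is the short combined argument, which
includes the point interaction at no extra cost.

For (1) and (2) we keep the comparison ideas of \cite{NR}, including their
tangent balls, but treat both dimensions together and need no trace theory. For
(4), the Kelvin inversion that they apply to the planar Green function also
settles the three-dimensional exterior case, and their two half-space theorems
turn out to be a single one.

Section~\ref{sec:prelim} lists the textbook facts that we use, and
Section~\ref{sec:op} defines the operator. Section~\ref{sec:spec} treats the
nonpositive and the positive spectrum. Section~\ref{sec:geo} deals with the
boundary and the threshold.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric setting}
Throughout, $d\in\{2,3\}$, $\Omega\subset\R^d$ is open and connected, its
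complement contains a ball, and $y\in\Omega$. This covers bounded domains,
\emph{exterior Lipschitz domains} (whose complement is the closure of a
nonempty bounded Lipschitz open set) and \emph{special Lipschitz domains}
$\{x_d>g(x')\}$ with $g$ Lipschitz.

Functions on $\Omega$ are extended by zero, $B_\rho=\{|x|<\rho\}$, and
$L^2_s=L^2(\Omega,(1+|x|^2)^s\,dx)$. The operator $A=-\Delta$ has domain
$\dom A=\{w\in H^1_0(\Omega):\Delta w\in L^2\}$, and $\ker A=\{0\}$. We use two
standard estimates for $w\in\dom A$:
\begin{align}
\sup\nolimits_{\frac12B}|w|&\le C\bigl(\|w\|_{L^2(B)}+\|Aw\|_{L^2(B)}\bigr),
\label{eq:interior}\\
\|\nabla w\|_{L^2(B_\rho)}&\le C\bigl(\|w\|_{L^2(B_{\rho+1})}+\|Aw\|_{L^2(B_{\rho+1})}\bigr).
\label{eq:cacc}
\end{align}
In the first, $B\Subset\Omega$ is a fixed ball centred at $y$; it follows from
interior $H^2$ regularity and $d\le3$. The second is Caccioppoli's inequality.
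It follows by testing $Aw$ against $\chi^2w$, with $\chi$ a cut-off, and holds
for any open set $\Omega$.

\subsection{Green functions}
Put $\Phi(r)=1/(4\pi r)$ if $d=3$ and $\Phi(r)=-(2\pi)^{-1}\log r$ if $d=2$.
The Dirichlet heat kernel $p^\Omega_t(x,y)$ is positive, symmetric and
increasing in $\Omega$. Set
\begin{equation}\label{eq:heat}
G^\Omega_{-\la}(x,y)=\int_0^\infty e^{-\la t}p_t^\Omega(x,y)\,dt,\qquad\la\ge0 .
\end{equation}
For $\la>0$ this is the kernel of $(A+\la)^{-1}$. If $-\Delta u=\delta_y$ has a
nonnegative solution in $\Omega$, then $G_0^\Omega(\cdot,y)$ is the least one,
that is, the classical Green function. For these facts see
\cite[Chapters 7, 8 and 13]{Gri}.

If $\Omega$ is the interior or the exterior of the sphere $|x|=\rho$, and
$y\ne0$, the method of images \cite[Chapter 4]{AG} gives
\begin{equation}\label{eq:ball}
G_0^\Omega(x,y)=\Phi(|x-y|)-\Phi\Bigl(\frac{|y|}{\rho}\Bigl|x-\frac{\rho^2y}{|y|^2}\Bigr|\Bigr).
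\end{equation}
Every $\Omega$ considered here lies in the exterior of some ball. Hence
$G_0=G_0^\Omega(\cdot,y)$ is finite away from $y$, and $G_0-\Phi(|\cdot-y|)$ is
harmonic in $\Omega$. We define
\begin{equation}\label{eq:ac}
\alpha_c=\alpha_c^\Omega(y)=\lim_{x\to y}\bigl(G_0(x)-\Phi(|x-y|)\bigr)\in\R .
\end{equation}

\section{The point interaction}\label{sec:op}

The construction is standard \cite{Pos} and works in any domain, including
$\R^d$. We recall it in a form that covers both dimensions.

Choose a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $y$, and put
$\varphi=\chi\,\Phi(|\cdot-y|)$. Then $-\Delta\varphi=\delta_y+\psi$ with
$\psi\in C_c^\infty(\Omega)$. On $\D=\dom A\dotplus\C\varphi$ define, for
$u=w+q\varphi$,
\[
Tu=Aw+q\psi,\qquad q(u)=q,\qquad b(u)=w(y).
\]
Thus $-\Delta u=Tu+q\delta_y$, and $u(x)=q\,\Phi(|x-y|)+b(u)+o(1)$ as $x\to y$.
For $\alpha\in\R$, the point interaction $A_\alpha$ is the restriction of $T$
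to $\{u\in\D:b(u)=\alpha q(u)\}$.

For $z\in\C\setminus[0,\infty)$ put
\begin{equation}\label{eq:Gz}
G_z=\varphi-(A-z)^{-1}(\psi-z\varphi),\qquad M(z)=b(G_z).
\end{equation}
Then $TG_z=zG_z$ and $q(G_z)=1$, and $M$ is holomorphic. For $w\in\dom A$ we
have $\int\varphi\,Aw=w(y)+\int\psi w$. Taking $w=(A-z)^{-1}f$ gives
\begin{equation}\label{eq:repr}
\bigl((A-z)^{-1}f\bigr)(y)=\int G_zf,\qquad f\in L^2 .
\end{equation}
In particular $G_{-\la}=G^\Omega_{-\la}(\cdot,y)$ for $\la>0$. Applying
\eqref{eq:repr} to $G_z-G_\zeta=(z-\zeta)(A-z)^{-1}G_\zeta$, we get
\begin{equation}\label{eq:weyl}
M(z)-M(\zeta)=(z-\zeta)\int G_zG_\zeta,\qquad \Im M(z)=(\Im z)\,\|G_z\|^2 .
\end{equation}

The solutions $u\in\D$ of $(T-z)u=f$ are the functions $(A-z)^{-1}f+qG_z$, and
for these $b(u)=\int G_zf+qM(z)$. So if $M(z)=\alpha$, then
$\ker(A_\alpha-z)=\C G_z$. Otherwise we obtain Kre\u{\i}n's formula
\begin{equation}\label{eq:krein}
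(A_\alpha-z)^{-1}f=(A-z)^{-1}f+\frac{\int G_zf}{\alpha-M(z)}\,G_z .
\end{equation}
By \eqref{eq:weyl}, $M$ is strictly increasing on $(-\infty,0)$, so there is a
negative $z$ with $M(z)\neq\alpha$. For that $z$ the operator \eqref{eq:krein}
is bounded and symmetric. Hence $A_\alpha$ is self-adjoint. The operator
$A_\alpha$ and the function $M$ are those of \cite[Section 2]{NR}, with the
same normalization.

\section{Spectral theory}\label{sec:spec}

\subsection{Nonpositive spectrum and domain monotonicity}

\begin{theorem}\label{thm:negative}
Let $\alpha\in\R$.
\begin{enumerate}
\item[(i)] The map $\la\mapsto M(-\la)$ is a continuous, strictly decreasing
bijection from $(0,\infty)$ onto $(-\infty,\alpha_c)$.
\item[(ii)] If $\alpha\ge\alpha_c$, then $A_\alpha\ge0$. If $\alpha<\alpha_c$,
the negative spectrum is one simple eigenvalue $-\la$. It is determined by
$M(-\la)=\alpha$, and its eigenfunction is $G_{-\la}$.
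\item[(iii)] Zero is an eigenvalue of $A_\alpha$ if and only if
$\alpha=\alpha_c$ and $G_0\in L^2$. In that case $\ker A_\alpha=\C G_0$.
\item[(iv)] If $\Omega$ is enlarged, then $G_{-\la}$, $M(-\la)$ and $\alpha_c$
do not decrease. A negative eigenvalue persists and does not increase.
\item[(v)] If $\Omega$ contains arbitrarily large balls, then
$\sigma_{\rm ess}(A_\alpha)=[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:heat}, $G_{-\la}$ is increasing in $\Omega$. So are its finite
parts at $y$, namely $M(-\la)$ for $\la>0$ and $\alpha_c$ for $\la=0$. In the
whole space, $M(-\la)$ equals $-\sqrt\la/4\pi$ or
$-(\log(\sqrt\la/2)+\gamma_{\rm E})/2\pi$. Hence $M(-\la)\to-\infty$ as
$\la\to\infty$.

As $\la\downarrow0$ we have $G_{-\la}\uparrow G_0\in L^2(B)$. So
$w_\la=G_{-\la}-\varphi$ and $Aw_\la=-\la G_{-\la}-\psi$ converge in $L^2(B)$.
By \eqref{eq:interior}, $w_\la$ converges uniformly near $y$, and therefore
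$M(-\la)=w_\la(y)\to\alpha_c$. This proves (i). Then (ii) follows from
Section~\ref{sec:op}, and the rest of (iv) from (i) and (ii).

For (iii), let $A_\alpha u=0$ with $u\ne0$. Since $(T+\la)u=\la u$, we have
\[
u=\la(A+\la)^{-1}u+q(u)G_{-\la}.
\]
The first term tends to $0$ in $L^2$ as $\la\downarrow0$, because
$\ker A=\{0\}$. Thus $u=q(u)G_0$, so $G_0\in L^2$ and $\alpha=\alpha_c$.
Conversely, if $G_0\in L^2$, then $w_\la$ and $Aw_\la$ converge in
$L^2(\Omega)$. As $A$ is closed, $G_0\in\D$ and $TG_0=0$. Moreover $q(G_0)=1$
and $b(G_0)=\alpha_c$.

In (v), cut-off plane waves in $C_c^\infty(\Omega\setminus\{y\})$ form Weyl
sequences at every nonnegative energy. Together with (ii) this gives the claim.
\end{proof}

\subsection{Positive spectrum and absolute continuity}
In this subsection we assume that $\Omega$ is unbounded and that, for some $R$,
\begin{equation}\label{eq:rays}
x\in\Omega,\quad|x|>R,\quad t>1\qquad\Longrightarrow\qquad tx\in\Omega .
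\end{equation}
Exterior domains and wedges clearly have this property. So do the special
Lipschitz domains of \cite[Theorem 3.14]{NR}, as we now check.

\begin{lemma}\label{lem:illum}
Let $\Omega=\{x_d>g(x')\}$ with $g\in C^1$. Suppose that the outer normal
satisfies $\xi\cdot\nu(\xi)\le0$ at all boundary points with $|\xi|>R$. Then
\eqref{eq:rays} holds.
\end{lemma}

\begin{proof}
If not, there is $x\in\Omega$ with $|x|>R$ such that $\theta(t)=x_d-g(tx')/t$
is positive on some interval $[1,t_1)$ and vanishes at $t_1$. For $t$ near
$t_1$ the boundary point $\xi=(tx',g(tx'))$ is close to $t_1x$, so $|\xi|>R$.
Also $t^2\theta'(t)=g(tx')-tx'\cdot\nabla g(tx')$ is a positive multiple of
$-\xi\cdot\nu(\xi)$. Thus $\theta'\ge0$ near $t_1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ac}
Assume \eqref{eq:rays}. For every $\alpha\in\R$, the spectrum of $A_\alpha$
contains $(0,\infty)$ and is purely absolutely continuous there. For every
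compact interval $I\subset(0,\infty)$ there are $c_I,\eps_0>0$ such that
\begin{equation}\label{eq:ImM}
\Im M(\la+i\eps)\ge c_I,\qquad \la\in I,\quad 0<\eps\le\eps_0 .
\end{equation}
\end{theorem}

Let $\la>0$, and let $w$ be locally in $H^1$. For $r>R$, regard
$v(r)=r^{(d-1)/2}w(r\,\cdot)$ as an element of $L^2(\mathbb S^{d-1})$. Norms
and inner products of $v$, $v'$ and $\nabla_\omega v$ are taken on the sphere.
With $c=(d-1)(d-3)/4\in\{0,-\frac14\}$, put
\[
N=\|v\|^2,\qquad P=\frac{\|\nabla_\omega v\|^2+cN}{r^2},\qquad
W=\|v'\|^2+\la N,\qquad E=W-P .
\]
Note that
\begin{equation}\label{eq:CS}
|N'|\le2\|v\|\,\|v'\|\le\la^{-1/2}W .
\end{equation}
We use the weights $m_L(r)=Lr/(L+r)$, $L\ge1$. As $L\to\infty$ they satisfy
$m_L\uparrow r$ and $m_L'\uparrow1$.

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:rays} with $R\ge\max\{1,3/(2\la)\}$, and let $\eps>0$. Suppose
that $w\in\dom A$ and that $(A-\la-i\eps)w$ vanishes for $|x|>R$. Then
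\begin{equation}\label{eq:N}
N''=4\|v'\|^2-2E
\end{equation}
in distributions on $(R,\infty)$. Moreover, for every $L\ge1$ and almost every
$r>R$,
\begin{equation}\label{eq:weighted}
m_L(r)E(r)+\frac12\int_r^\infty m_L'W\le\frac{\eps L}{\sqrt\la}\int_R^\infty W .
\end{equation}
\end{lemma}

\begin{proof}
Since $w\in H^1(\R^d)$, the functions $N,P,W,E$ are integrable on $(R,\infty)$.
In polar coordinates the equation reads
\begin{equation}\label{eq:weak}
J(v,\eta):=\int_R^\infty\Bigl(\langle v',\eta'\rangle
+\frac{\langle\nabla_\omega v,\nabla_\omega\eta\rangle+c\langle v,\eta\rangle}{r^2}
-\la\langle v,\eta\rangle\Bigr)dr=i\eps\int_R^\infty\langle v,\eta\rangle\,dr .
\end{equation}
It holds whenever $r^{-(d-1)/2}\eta$ belongs to $H_0^1(\Omega)$ and has compact
support in $\{|x|>R\}$. Let $0\le a\in C_c^\infty((R,\infty))$. Taking
$\eta=av$ and real parts gives $N''=2(\|v'\|^2+P-\la N)$, which is
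\eqref{eq:N}.

Next let $v_h(r)=v(r-ha(r))$ for small $h>0$. The diffeomorphism
$r\omega\mapsto(r-ha(r))\omega$ is the identity outside a compact subset of
$\{|x|>R\}$. By \eqref{eq:rays}, a point lies in $\Omega$ whenever its image
does. Composition with this map therefore preserves $C_c^\infty(\Omega)$, and
hence $H_0^1(\Omega)$. So $\eta_h=v_h-v$ is admissible in \eqref{eq:weak}.
Dropping the gradient terms of $J(\eta_h,\eta_h)$, we find
\[
J(v_h,v_h)-J(v,v)=2\Re J(v,\eta_h)+J(\eta_h,\eta_h)
\ge-2\eps\int\|v\|\,\|\eta_h\|-(\la+1)\int\|\eta_h\|^2 .
\]
Divide by $h$ and let $h\downarrow0$. On the right, $\eta_h/h\to-av'$ in $L^2$.
On the left, the substitution $s=r-ha(r)$ moves all dependence on $h$ into
smooth coefficients, and the limit is
\[
\int\Bigl(-a'\|v'\|^2+\Bigl(\frac a{r^2}\Bigr)'r^2P-\la a'N\Bigr)
=-\int a'E-\int\frac{2aP}r .
\]
With \eqref{eq:CS}, this shows that $E'\ge2P/r-\eps\la^{-1/2}W$ in
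distributions.

Now $m_L\le L$ and $2m_L/r-m_L'=m_L'(1+2r/L)$. Also
$(1+2r/L)P\ge-3N/(4r)\ge-W/2$ for $r>R$. Therefore
\[
(m_LE)'\ge m_L'\bigl(W+(1+2r/L)P\bigr)-\eps L\la^{-1/2}W
\ge\tfrac12m_L'W-\eps L\la^{-1/2}W .
\]
Since $m_LE$ is integrable, integration from $r$ to $\infty$ gives
\eqref{eq:weighted}.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $w\in H^1_{\rm loc}(\R^d)$ satisfy \eqref{eq:N}, and suppose that
\begin{equation}\label{eq:limit}
rE(r)+\frac12\int_r^\infty W\le0\qquad\text{for almost every }r>R .
\end{equation}
Then $w=0$ for $|x|>R$.
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, $W$ is integrable at infinity, and hence so is $N$. By
\eqref{eq:CS}, $\sqrt\la\,N(r)\le\int_r^\infty W$. Thus $-2E\ge\sqrt\la\,N/r$.
By \eqref{eq:N}, $N'$ is locally absolutely continuous. Since
$N'^2\le4N\|v'\|^2$, we get $NN''\ge N'^2+\sqrt\la\,N^2/r$. In other words,
\[
(\log N)''\ge\sqrt\la/r\qquad\text{wherever }N>0 .
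\]
Suppose that $N(r_0)>0$. A convex function cannot tend to $-\infty$ at a finite
point, so $N>0$ on $[r_0,\infty)$. Integrating the last inequality gives
$(\log N)'\to+\infty$. This contradicts the integrability of $N$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $I\subset(0,\infty)$ be a compact interval. Assume \eqref{eq:rays} with
$R\ge\max\{1,3/(2\min I)\}$ and $\supp\varphi\subset B_R$. There are
$C,\eps_0>0$ such that
\begin{equation}\label{eq:key}
|q(u)|+\|u\|_{L^2(B_{R+2})}\le C\bigl(\|f\|+\sqrt\eps\,\|u\|\bigr)
\end{equation}
whenever $u\in\D$, $\la\in I$, $0<\eps\le\eps_0$, and $f=(T-\la-i\eps)u$
vanishes outside $B_R$.
\end{proposition}

\begin{proof}
If not, there are $z_n=\la_n+i\eps_n\to\la\in I$ and $u_n=w_n+q_n\varphi$ for
which the left side of \eqref{eq:key} equals $1$, while $f_n\to0$ and
$\eps_n\|u_n\|^2\to0$. We may assume that $q_n\to q$. The functions
\[
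h_n=(A-z_n)w_n=f_n-q_n(\psi-z_n\varphi)
\]
vanish outside $B_R$ and converge in $L^2$. Since
$\|\nabla w_n\|^2=\Re(h_n,w_n)+\la_n\|w_n\|^2$, we have
$\eps_n\|w_n\|_{H^1}^2\to0$. So Lemma~\ref{lem:energy} applies to $w_n$, and
for each fixed $L$ the right side of \eqref{eq:weighted} tends to zero.

Take $L=1$, use $-E_n\le r^{-2}\|\nabla_\omega v_n\|^2$, and integrate
\eqref{eq:weighted} over $R<r<R+1$. This gives
\[
\frac12\int_{R+1}^\infty\frac{W_n(r)}{(1+r)^2}\,dr
\le\|\nabla w_n\|^2_{L^2(B_{R+1})}+o(1).
\]
The right side is bounded, by \eqref{eq:cacc} and the normalization. Hence
$w_n$ and $Aw_n=z_nw_n+h_n$ are bounded in $L^2(B_\rho)$ for every $\rho$. By
\eqref{eq:cacc} and the compact Sobolev embedding, a subsequence of $w_n$
converges to some $w$ in every $L^2(B_\rho)$. By \eqref{eq:cacc} applied to
differences, it converges in every $H^1(B_\rho)$.

Consequently $N_n,W_n,E_n$ converge to $N,W,E$ in $L^1_{\rm loc}$, and almost
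everywhere along a further subsequence. The identity \eqref{eq:N} passes to the
limit. By Fatou's lemma, $m_L(r)E(r)+\frac12\int_r^\infty m_L'W\le0$ almost
everywhere, for each integer $L$. Letting $L\to\infty$ gives \eqref{eq:limit}.
By Lemma~\ref{lem:convex}, $w=0$ for $|x|>R$.

The function $u=w+q\varphi$ solves $(-\Delta-\la)u=q\delta_y$ in $\Omega$. It is
therefore real analytic in the connected set $\Omega\setminus\{y\}$, and it
vanishes on the nonempty open subset $\Omega\cap\{|x|>R\}$. So $u=0$, and then
$q=0$. This contradicts $|q|+\|u\|_{L^2(B_{R+2})}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Condition \eqref{eq:rays} persists when $R$ is increased, so
Proposition~\ref{prop:key} holds for all large $R$. Let $z=\la+i\eps$ be as
there. For $u=G_z$ we have $f=0$ and $q(u)=1$. By \eqref{eq:key} and
\eqref{eq:weyl},
\[
1\le C^2\eps\|G_z\|^2=C^2\Im M(z),
\]
which is \eqref{eq:ImM}.

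Now let $f\in L^2$ have bounded support, and take $R$ so large that $B_R$
contains it. Put $u=(A_\alpha-z)^{-1}f$ and $X=\|u\|_{L^2(B_{R+2})}$. Since
$A_\alpha$ is symmetric, $\eps\|u\|^2=|\Im(f,u)|\le\|f\|X$. So \eqref{eq:key}
gives $X\le C(\|f\|+\sqrt{\|f\|X})$, and hence $X\le C'\|f\|$. Thus
$((A_\alpha-z)^{-1}f,f)$ is bounded for $\la\in I$ and $0<\eps\le\eps_0$. By
Stone's formula, the spectral measure of $f$ is absolutely continuous in the
interior of $I$. Such $f$ are dense and $I$ is arbitrary, so there is no
singular spectrum in $(0,\infty)$.

Finally, by \eqref{eq:rays} the domain contains an open cone with its tip
removed, and hence arbitrarily large balls. So
$(0,\infty)\subset\sigma(A_\alpha)$ by Theorem~\ref{thm:negative}(v).
\end{proof}

\begin{corollary}\label{cor:lap}
Assume \eqref{eq:rays}, and let $s>1/2$. Suppose that $(A-\la\mp i\eps)^{-1}$
converges in $\mathcal B(L^2_s,L^2_{-s})$ as $\eps\downarrow0$, locally
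uniformly in $\la>0$. Then so does $(A_\alpha-\la\mp i\eps)^{-1}$, and its
limit is given by \eqref{eq:krein}. Moreover, $M(\la+i0)$ exists and has
positive imaginary part.
\end{corollary}

\begin{proof}
By \eqref{eq:Gz}, $G_z$ converges in $L^2_{-s}$. By \eqref{eq:repr},
$M(z)=-\int G_z(\psi-z\varphi)$, so $M(z)$ converges too. By \eqref{eq:ImM} and
$M(\bar z)=\overline{M(z)}$, the denominator in \eqref{eq:krein} stays away
from zero. We may therefore pass to the limit in that formula.
\end{proof}

\begin{remark}
The hypothesis on $A$ in Corollary~\ref{cor:lap} is also a hypothesis of
\cite[Theorem 3.9]{NR}, and it is used nowhere else in this paper. That theorem
further assumes that $G_z$ and $M(z)$ have limits and that the denominator does
not vanish. With those assumptions in place of \eqref{eq:rays}, it is the last
step of the proof above followed by Stone's formula.
\end{remark}

\begin{remark}
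Theorem~\ref{thm:ac} dispenses with the $C^{1,1}$ and $C^2$ assumptions of
\cite[Corollary 3.13 and Theorem 3.14]{NR}, and with the rate of convergence to
a limit cone required in the latter. In particular it covers the planar case
left aside in \cite[Remark 3.16]{NR}.
\end{remark}

\section{Boundary and threshold behaviour}\label{sec:geo}

By Theorem~\ref{thm:negative}, the remaining questions concern only the
classical Green function $G_0$.

\subsection{The critical coupling near the boundary}

\begin{theorem}\label{thm:boundary}
Let $\Omega$ be an exterior $C^{1,1}$ domain, or a special Lipschitz domain
with $\nabla g$ globally Lipschitz. There is $\rho>0$ such that, whenever
$\delta=\dist(y,\partial\Omega)<\rho$,
\begin{equation}\label{eq:two-sided}
-\Phi(2\delta-\delta^2/\rho)\le\alpha_c\le-\Phi(2\delta+\delta^2/\rho).
\end{equation}
Thus $\alpha_c=-1/(8\pi\delta)+O(1)$ if $d=3$, and
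$\alpha_c=(2\pi)^{-1}\log(2\delta)+O(\delta)$ if $d=2$. For fixed $\alpha$ and
small $\delta$, the operator $A_\alpha$ has no eigenvalue in $(-\infty,0]$.
\end{theorem}

\begin{proof}
Taylor's formula, together with compactness in the exterior case, gives
$\rho>0$ such that $|(\xi'-\xi)\cdot\nu(\xi)|\le|\xi'-\xi|^2/(2\rho)$ for all
$\xi,\xi'\in\partial\Omega$. This says that the two open balls of radius $\rho$
tangent to the boundary at $\xi$ do not meet it. One lies in $\Omega$ and the
other in its complement.

Take $\xi$ nearest to $y$. The distances from $y$ to the two centres are then
$\ell=\rho\mp\delta$. By \eqref{eq:ball}, the critical couplings of the inner
ball and of the exterior of the outer ball are
$-\Phi(|\ell^2-\rho^2|/\rho)=-\Phi(2\delta\mp\delta^2/\rho)$.
Theorem~\ref{thm:negative}(iv) gives \eqref{eq:two-sided}. In particular
$\alpha_c\to-\infty$ as $\delta\to0$, and the last claim follows from
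Theorem~\ref{thm:negative}(ii) and (iii).
\end{proof}

\begin{remark}
If we write $\alpha_c=-\Phi(r_\Omega(y))$, then $r_\Omega$ is the classical
harmonic radius \cite{BF}, and \eqref{eq:two-sided} reads
$|r_\Omega(y)-2\delta|\le\delta^2/\rho$.
\end{remark}

\subsection{Critical threshold states}
Let $\alpha=\alpha_c$. Following \cite[Definition 4.1]{NR}, we call zero a
\emph{resonance} if $G_0\notin L^2$ but $G_0\in L^2_{-s}$ for every
$s>(4-d)/2$. By Theorem~\ref{thm:negative}(iii), zero is then not an
eigenvalue. The singularity at $y$ is square integrable, so only the behaviour
at infinity matters.

\begin{theorem}\label{thm:threshold}
Let $\alpha=\alpha_c$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be an exterior Lipschitz domain. There are $c_0>0$ and
$a_0\in\R^d$ such that
\[
G_0(x)=|x|^{2-d}\Bigl(c_0+\frac{a_0\cdot x}{|x|^2}+O(|x|^{-2})\Bigr),
\qquad|x|\to\infty .
\]
So zero is a resonance, of monopole type if $d=3$ and of $s$-wave type if
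$d=2$. If $d=3$, then $4\pi c_0=\omega_\infty(y)\in(0,1)$, where
$\omega_\infty$ is the harmonic function in $\Omega$ with limit $0$ on
$\partial\Omega$ and limit $1$ at infinity.

\item[(ii)] Let $d=3$, and let $\Omega$ be contained in a half-space. Then
$G_0=O(|x|^{-2})$ at infinity, and zero is a simple eigenvalue with
eigenfunction $G_0$. This applies in particular to $\{x_3>g(x')\}$ when $g$ is
Lipschitz and tends to $0$ at infinity.

\item[(iii)] Let $\Omega=\{re^{i\theta}:r>0,\ 0<\theta<\beta\}$ with
$0<\beta<2\pi$. Write $\mu=\pi/\beta$ and $y=\rho e^{i\theta_0}$. Then
$\alpha_c=(2\pi)^{-1}\log(2\rho\sin(\mu\theta_0)/\mu)$ and, uniformly in
$\theta$,
\[
G_0(re^{i\theta})=\frac{\rho^\mu\sin(\mu\theta_0)}{\pi}\,r^{-\mu}\sin(\mu\theta)
+O(r^{-2\mu}),\qquad r\to\infty .
\]
Hence $G_0\in L^2_{-s}$ exactly when $s>1-\mu$. Zero is a simple eigenvalue if
$\beta<\pi$, a $p$-wave resonance if $\beta=\pi$, and a resonance with decay
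$r^{-\pi/\beta}$ if $\beta>\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Place the origin in the interior of the complement of $\Omega$; a
translation changes only $a_0$. Put $x^*=x/|x|^2$, and let $\Omega^*$ be the
bounded domain $\{x^*:x\in\Omega\}\cup\{0\}$. The Kelvin transform
$U\mapsto(|x||y|)^{2-d}U(x^*)$ is an order-preserving bijection from the
nonnegative solutions of $-\Delta U=\delta_{y^*}$ in $\Omega^*\setminus\{0\}$
onto those of $-\Delta u=\delta_y$ in $\Omega$. The least such $U$ is at most
$G_0^{\Omega^*}(\cdot,y^*)$. It is therefore bounded near $0$, extends
harmonically across $0$, and equals $G_0^{\Omega^*}(\cdot,y^*)$. Thus
\[
G_0(x)=(|x||y|)^{2-d}\,G_0^{\Omega^*}(x^*,y^*).
\]
Taylor expansion at $x^*=0$ gives the claim, with
$c_0=|y|^{2-d}G_0^{\Omega^*}(y^*,0)>0$.

If $d=3$, this formula exhibits $4\pi c_0$ as a Kelvin transform, so it is a
harmonic function of $y\in\Omega$. It tends to $1$ at infinity. It tends to $0$
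at $\partial\Omega$, because Lipschitz boundaries are regular for the Dirichlet
problem. So it equals $\omega_\infty$, which lies in $(0,1)$ by the strong
maximum principle.

(ii) Let $\bar y$ be the reflection of $y$ in the boundary of the half-space.
By monotonicity,
\[
0<G_0(x)\le\Phi(|x-y|)-\Phi(|x-\bar y|)=O(|x|^{-2}).
\]
So $G_0\in L^2$, and Theorem~\ref{thm:negative}(iii) applies. A continuous $g$
that tends to $0$ is bounded below, so its epigraph lies in a half-space.

(iii) As in \cite{NR}, the conformal map $x\mapsto x^\mu$ onto the upper
half-plane gives
\[
G_0(x)=\frac1{2\pi}\log\left|\frac{x^\mu-\overline{y^\mu}}{x^\mu-y^\mu}\right| .
\]
Letting $x\to y$ yields $\alpha_c$. The expansion at infinity follows from
$\log|1-\zeta|=-\Re\zeta+O(|\zeta|^2)$. Since $\sin(\mu\theta_0)>0$, we have
$G_0\in L^2_{-s}$ exactly when $\int_1^\infty r^{1-2\mu-2s}\,dr<\infty$. The
classification now follows from Theorem~\ref{thm:negative}(iii).
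\end{proof}

\end{document}
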